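\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{dfn}[thrm]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ivanov and Ugarte: for either sign of
the slope parameter, solvability of the Strominger system on compact complex
threefolds is neither an open nor a closed condition in holomorphic families.
The proof uses two families of torus bundles, each obtained by moving a single
1-form linearly, and a computation with $2\times2$ matrices.
\end{abstract}

\title{On the Strominger system and two families of torus bundles}
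\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

\noindent
The Strominger system \cite{Str,Hul} is a substitute for the K\"ahler
Ricci-flat equation on compact complex threefolds with trivial canonical
bundle. It couples a conformally balanced metric to an instanton $A$ through
the anomaly cancellation equation
\begin{equation}\label{anomaly}
dT=\frac{\alpha'}{4}\left(\tr\Omega\wedge\Omega-\tr\Omega^A\wedge\Omega^A\right).
\end{equation}
In this equation $T$ is the torsion of the Strominger--Bismut connection
$\nabla^+$, the forms $\Omega$ and $\Omega^A$ are the curvatures of a metric
connection $\nabla$ and of $A$, and $\alpha'\neq0$ is a real constant, the
slope parameter.

Balanced metrics can disappear under small deformations, by Alessandrini and
Bassanelli \cite{AB}, and in central limits, by Ceballos, Otal, Ugarte and
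Villacampa \cite{COUV}. Ivanov and Ugarte
\cite[Theorems 3.2, 4.1 and 5.1]{IU} proved that both phenomena occur even for
manifolds which solve the Strominger system, with either sign of $\alpha'$.
Their proof treats two families of nilmanifolds. For each family the curvature
forms of $\nabla^+$ are computed one by one in a real frame. The non-existence
statements rest on symmetrization and on results about invariant balanced
metrics from \cite{UV,COUV}.

Our goal is a simpler proof of these three theorems. We use different
families, whose structure equations are obtained by a one-line substitution.
Balanced metrics are excluded by Stokes' theorem. No entry of the curvature
matrix is needed: we write $\nabla^+$ in block form, and its Chern--Simons form
gives the coefficient of $\tr\Omega\wedge\Omega$ as minus a sum of squares.
This one computation serves both families. As in \cite{IU}, the solutions have
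$\nabla=\nabla^+$, and the instanton can be taken trivial for $\alpha'>0$ and
non-flat for either sign. Every non-zero value of $\alpha'$ is attained.

Several ingredients come from earlier work. The metrics on torus bundles are
those of Goldstein and Prokushkin \cite{GP}. The Stokes argument is the easy
half of Michelsohn's criterion \cite{Mi}, and our first family moves the base
in the direction used for the Iwasawa manifold in \cite{AB}. The individual
complex structures belong to the classification in \cite{COUV}. Solving
\eqref{anomaly} with an abelian instanton and a rescaling of the fibre goes
back to \cite{CCDLMZ,FIUV}, and this is how the sign of $\alpha'$ is reversed
in \cite{IU}. For instantons pulled back from the base see also
\cite{BBFTY,GG}. Finally, the value of $\tr\Omega\wedge\Omega$ is known: cases
appear in \cite{FIUV,UV,IU}, and Pujia and Ugarte \cite[Section 2.2]{PU}
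obtain a more general formula from the full list of curvature forms. What we
add is the choice of the families and the short derivation of this value.

Section~\ref{sec-general} contains the definitions and the facts on torus
bundles. Non-stability and non-closedness for $\alpha'>0$ are proved in
Sections~\ref{sec-open} and~\ref{sec-closed}. In Section~\ref{sec-negative} we
add an instanton to the same examples and obtain the case $\alpha'<0$.

\section{The Strominger system on torus bundles}\label{sec-general}

\noindent
Let $X$ be a compact complex threefold with a nowhere vanishing holomorphic
$(3,0)$-form $\Psi$, and let $F$ be the fundamental form of a Hermitian metric
$g$. The metric is \emph{balanced} if $dF^2=0$. The connection $\nabla^+$ is
the unique Hermitian connection whose torsion is a 3-form \cite{Bis}, namely
$T=i(\partial-\bar\partial)F$. We write $\Tr$ for the trace of a complex
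matrix. For a unitary connection we put
$\tr\Omega\wedge\Omega=-\Tr(\Omega\wedge\Omega)$. In a real orthonormal frame
this is $\sum_{j<k}\Omega^j_k\wedge\Omega^j_k$, so signs and normalizations
agree with \cite{IU}.

The Strominger system for $F$ and a unitary connection $A$ on a Hermitian
vector bundle consists of \eqref{anomaly} and
\begin{equation}\label{system}
d(\|\Psi\|_F\,F^2)=0,\qquad
(\Omega^A)^{2,0}=(\Omega^A)^{0,2}=0,\qquad \Omega^A\wedge F^2=0.
\end{equation}

\begin{dfn}[\cite{IU}]
The manifold $X$ has the \emph{Strominger property} if \eqref{anomaly} and
\eqref{system} can be solved on $X$.
\end{dfn}

For any solution the metric $\|\Psi\|_F^{1/2}F$ is balanced. So a manifold
without balanced metrics has no solution, whatever $\nabla$, $A$ and $\alpha'$
may be.

A property is \emph{open}, or \emph{stable}, if in every holomorphic family
over a disc it passes from any fibre to all nearby fibres. It is \emph{closed}
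if it holds on a fibre whenever it holds on all the other fibres. Throughout,
$\Delta=\{t\in\mathbb C: |t|<1\}$.

\smallskip

Our examples fibre over the real torus $B=\mathbb C^2/(\mathbb Z+i\mathbb Z)^2$,
with coordinates $z,w$. Recall that a closed real 2-form with integer periods
is the curvature of a connection on a principal $\mathbb R/\mathbb Z$-bundle
\cite{Kob}. Let $\gamma$ be a complex 2-form on $B$ with constant coefficients
and periods in $\mathbb Z+i\mathbb Z$. Applying this fact to $\Real\gamma$ and
$\Imag\gamma$, we get a principal 2-torus bundle $M\to B$ with a complex
connection form $\theta$ such that
$$
d\theta=\gamma .
$$
Pull-backs are omitted from the notation. Let $\xi$ be either $d\bar z$ or
$d\bar w$, and put
$$
\varphi^1=dz+t\,\xi,\qquad \varphi^2=dw,\qquad t\in\Delta.
$$
The forms $\varphi^1,\varphi^2,\theta$ and their conjugates are a coframe on
$M$. Let $X_t$ be $M$ with the almost complex structure for which
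$\varphi^1,\varphi^2,\theta$ have type $(1,0)$. We abbreviate
$\varphi^{j\bar k}=\varphi^j\wedge\bar\varphi^k$, and so on.

\begin{lemma}\label{family}
Suppose that $\gamma$ has no $(0,2)$-part on any $X_t$.
\begin{enumerate}
\item[\rm (i)] $(X_t)_{t\in\Delta}$ is a holomorphic family of compact complex
threefolds, and $\Psi_t=\varphi^{12}\wedge\theta$ is a nowhere vanishing
holomorphic $(3,0)$-form on $X_t$.
\item[\rm (ii)] If $\Real(\lambda\gamma^{1,1})=i\varphi^{j\bar j}$ on $X_t$ for
some $\lambda\in\mathbb C$ and some $j\in\{1,2\}$, then $X_t$ has no balanced
metric.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $M$ we have $d\Psi_t=\varphi^{12}\wedge\gamma=0$. Since $\Psi_t$ depends
holomorphically on $t$, the form $\Psi_t\wedge dt$ is closed on
$M\times\Delta$. The almost complex structure with $(1,0)$-coframe
$\varphi^1,\varphi^2,\theta,dt$ thus has a closed nowhere vanishing
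$(4,0)$-form, so it is integrable. The projection to $\Delta$ is a proper
holomorphic submersion with fibres $X_t$.

(ii) If $F$ were balanced, Stokes' theorem would give
\[
0=\int_{X_t}d\big(\Real(\lambda\theta)\wedge F^2\big)
=\int_{X_t}\Real(\lambda\gamma^{1,1})\wedge F^2
=\int_{X_t}i\varphi^{j\bar j}\wedge F^2>0. \qedhere
\]
\end{proof}

Keep the hypothesis of the lemma and fix $t$. Let $h$ be a Hermitian inner
product on $\mathbb C\varphi^1\oplus\mathbb C\varphi^2$, linear in its first
argument. It defines a linear functional $\Lambda$ on constant $(1,1)$-forms
by $\Lambda\varphi^{j\bar k}=h(\varphi^j,\varphi^k)$. Choose an
$h$-orthonormal basis $\omega^1,\omega^2$, and for $r>0$ set
$$
\omega^3=r\theta,\qquad
F_r=\frac i2\big(\omega^{1\bar1}+\omega^{2\bar2}+\omega^{3\bar3}\big),\qquad
\nu=\omega^{12\bar1\bar2}.
$$
The norm of $\Psi_t$ with respect to $F_r$ is constant.

\begin{prop}\label{solution}
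Suppose that $\gamma^{1,1}\neq0$ and $\Lambda\gamma^{1,1}=0$. Then $F_r$ is
balanced, and its connection $\nabla^+$ satisfies
$$
dT=-a\,r^2\,\nu,\qquad \tr\Omega\wedge\Omega=-b\,r^4\,\nu,
$$
with constants $a,b>0$ independent of $r$. Hence, for any $\alpha'>0$, the
metric with $r^2=4a/(b\alpha')$ and the trivial instanton solve the Strominger
system on $X_t$.
\end{prop}

\begin{proof}
For a complex $2\times2$ matrix $C$ write
$[C]=\sum_{j,k=1}^2C_{jk}\,\bar\omega^j\wedge\omega^k$ and $|C|^2=\Tr(CC^*)$.
Then $\Lambda[C]=-\Tr C$ and $\overline{[C]}=-[C^*]$. Since
$\omega^{\bar11\bar22}=-\nu$ and $\omega^{\bar12\bar21}=\nu$, we have
\begin{equation}\label{wedge}
[C]\wedge[C']=\Tr(CC')\,\nu\qquad\text{whenever }\Tr C=0.
\end{equation}
By hypothesis
$$
d\omega^3=p+q,\qquad p=\rho\,\omega^{12},\qquad q=[Q],
$$
where $Q$ is traceless and non-zero, and both $\rho\in\mathbb C$ and $Q$ are
proportional to $r$. Among the products of two of the forms
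$p,q,\bar p,\bar q$, the only ones that can be non-zero are
\begin{equation}\label{products}
p\wedge\bar p=|\rho|^2\nu,\qquad q\wedge\bar q=-|Q|^2\nu,\qquad
q\wedge q=\Tr(Q^2)\,\nu
\end{equation}
and the conjugate of the last.

\smallskip\noindent\emph{The torsion.}
We have $F_r=\frac i2(\omega^{3\bar3}-[I])$, where $I$ is the identity matrix,
and
$$
dF_r=\frac i2\big(\bar\omega^3\wedge(p+q)-\omega^3\wedge(\bar p+\bar q)\big).
$$
As $(p+q)\wedge[I]=0$ by \eqref{wedge}, we get $F_r\wedge dF_r=0$, so $F_r$ is
balanced. Separating types in $dF_r$ and using \eqref{products} gives
\begin{equation}\label{torsion}
2T=\bar\omega^3\wedge(q-p)+\omega^3\wedge(\bar q-\bar p),\qquad
dT=-\big(|\rho|^2+|Q|^2\big)\nu .
\end{equation}

\smallskip\noindent\emph{The connection.}
Let $Z_1,Z_2,Z_3$ be the frame dual to $\omega^1,\omega^2,\omega^3$. We claim
that the connection matrix of $\nabla^+$ in this frame is
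$$
\sigma=\begin{pmatrix}D&-\beta^*\\ \beta&0\end{pmatrix},\qquad
D=Q^*\omega^3-Q\,\bar\omega^3,\qquad
\beta=(\rho\,\omega^2,\,-\rho\,\omega^1).
$$
This matrix is skew-Hermitian, so it defines a Hermitian connection. Since
$\omega^j=2g(\bar Z_j,\cdot)$, its torsion is $T$ precisely when
$d\omega^j+\sum_k\sigma_{jk}\wedge\omega^k=\iota_{\bar Z_j}(2T)$ for all $j$.
By \eqref{torsion}, both sides equal $q-p$ for $j=3$, and both equal
$$
\sum_{k=1}^2\big((Q^*)_{jk}\,\omega^3-Q_{jk}\,\bar\omega^3\big)\wedge\omega^k
+\omega^3\wedge\bar\beta_j
$$
for $j=1,2$. This proves the claim.

\smallskip\noindent\emph{The trace.}
We use the Chern--Simons identity \cite{CS}
$$
\Tr(\Omega\wedge\Omega)=d\Tr\big(\sigma\wedge d\sigma+\tfrac23\sigma^3\big).
$$
Since $d\beta=0$, we have $\Tr(\sigma\wedge d\sigma)=\Tr(D\wedge dD)$. Since
$D$ involves only two 1-forms, $D^3=0$, and therefore
$\Tr\sigma^3=-3\Tr(D\wedge\beta^*\wedge\beta)$. Thus
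$$
\Tr(\Omega\wedge\Omega)=\Tr(dD\wedge dD)-2\Tr(dD\wedge\beta^*\wedge\beta),
$$
where
$$
dD=Q^*(p+q)-Q(\bar p+\bar q),\qquad
\beta^*\wedge\beta=|\rho|^2
\begin{pmatrix}\omega^{\bar22}&-\omega^{\bar21}\\
-\omega^{\bar12}&\omega^{\bar11}\end{pmatrix}.
$$
In particular $\Tr(C\beta^*\wedge\beta)=-|\rho|^2[C]$ for traceless $C$. Now
\eqref{products} yields
\begin{align*}
\Tr(dD\wedge dD)&=2|\Tr(Q^2)|^2\,\nu-2|Q|^2\big(|\rho|^2-|Q|^2\big)\nu,\\
\Tr(dD\wedge\beta^*\wedge\beta)&=2|\rho|^2\,q\wedge\bar q=-2|\rho|^2|Q|^2\,\nu .
\end{align*}
Consequently
\begin{equation}\label{trace}
\tr\Omega\wedge\Omega=-2\big(|\Tr(Q^2)|^2+|Q|^4+|\rho|^2|Q|^2\big)\nu .
\end{equation}
As $Q\neq0$, the proposition follows from \eqref{torsion} and \eqref{trace}.
\end{proof}

\section{Failure of stability for positive $\alpha'$}\label{sec-open}

\noindent
For the first family we take
$$
\gamma=dz\wedge dw+dz\wedge d\bar w+dw\wedge d\bar z,\qquad
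\varphi^1=dz+t\,d\bar w,\qquad\varphi^2=dw.
$$
Substituting $dz=\varphi^1-t\bar\varphi^2$, we find
\begin{equation}\label{first}
\gamma=\varphi^{12}+\varphi^{1\bar2}+\varphi^{2\bar1}+t\,\varphi^{2\bar2}.
\end{equation}

\begin{thrm}\label{not-open}
These data define a holomorphic family $(X_t)_{t\in\Delta}$ of compact complex
threefolds with holomorphically trivial canonical bundle, in which
\begin{enumerate}
\item[\rm (i)] $X_0$ solves the Strominger system for every $\alpha'>0$, with
$\nabla=\nabla^+$ and the trivial instanton;
\item[\rm (ii)] $X_t$ has no balanced metric if $\Imag t\neq0$.
\end{enumerate}
Hence the Strominger property with $\alpha'>0$ is not open.
\end{thrm}

\begin{proof}
There is no $(0,2)$-part in \eqref{first}, so Lemma~\ref{family} applies. For
$t=0$ choose $h$ so that $\varphi^1,\varphi^2$ are orthonormal. Then
$\Lambda(\varphi^{1\bar2}+\varphi^{2\bar1})=0$, and
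Proposition~\ref{solution} gives~(i).

The forms $\varphi^{1\bar2}+\varphi^{2\bar1}$ and $\varphi^{2\bar2}$ are purely
imaginary, so $\Real\gamma^{1,1}=(\Imag t)\,i\varphi^{2\bar2}$.
Lemma~\ref{family}(ii) with $\lambda=1/\Imag t$ gives~(ii).
\end{proof}

\section{Failure of closedness for positive $\alpha'$}\label{sec-closed}

\noindent
For the second family we take
$$
\gamma=dz\wedge dw+dz\wedge d\bar z,\qquad
\varphi^1=dz+t\,d\bar z,\qquad\varphi^2=dw.
$$
Here $(1-|t|^2)\,dz=\varphi^1-t\bar\varphi^1$ and
$(1-|t|^2)\,dz\wedge d\bar z=\varphi^{1\bar1}$, so
\begin{equation}\label{second}
(1-|t|^2)\,\gamma=\varphi^{12}+\varphi^{1\bar1}+t\,\varphi^{2\bar1}.
\end{equation}

\begin{thrm}\label{not-closed}
These data define a holomorphic family $(X_t)_{t\in\Delta}$ of compact complex
threefolds with holomorphically trivial canonical bundle, in which
\begin{enumerate}
\item[\rm (i)] each $X_t$ with $t\neq0$ solves the Strominger system for every
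$\alpha'>0$, with $\nabla=\nabla^+$ and the trivial instanton;
\item[\rm (ii)] $X_0$ has no balanced metric.
\end{enumerate}
Hence the Strominger property with $\alpha'>0$ is not closed.
\end{thrm}

\begin{proof}
There is no $(0,2)$-part in \eqref{second}, so Lemma~\ref{family} applies. For
$t\neq0$ choose an integer $m>1/|t|^2$ and define $h$ by
\begin{equation}\label{metric}
h(\varphi^1,\varphi^1)=1,\qquad h(\varphi^2,\varphi^1)=-\frac1t,\qquad
h(\varphi^2,\varphi^2)=\frac{m}{1-|t|^2}.
\end{equation}
The determinant is positive, so $h$ is positive definite. Since
$\Lambda(\varphi^{1\bar1}+t\varphi^{2\bar1})=0$, Proposition~\ref{solution}
gives~(i).

For $t=0$ we have $\gamma^{1,1}=\varphi^{1\bar1}$, and Lemma~\ref{family}(ii)
with $\lambda=i$ gives~(ii).
\end{proof}

\section{The case of negative $\alpha'$}\label{sec-negative}

\noindent
We keep both families and their metrics, and change only the instanton.

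\begin{thrm}\label{negative}
The manifolds in Theorems~{\rm\ref{not-open}(i)} and~{\rm\ref{not-closed}(i)}
solve the Strominger system for every real $\alpha'\neq0$, with
$\nabla=\nabla^+$ and a non-flat instanton. Hence the Strominger property with
$\alpha'<0$ is neither open nor closed.
\end{thrm}

\begin{proof}
Consider on $B$ the real 2-form with integer periods
$$
\kappa=\frac i2\big(m\,dz\wedge d\bar z-dw\wedge d\bar w\big).
$$
For the first family we take $t=0$ and $m=1$. For the second, $t\neq0$ and $m$
is the integer in \eqref{metric}. In both cases
$$
\kappa=\frac i2\Big(\frac{m}{1-|t|^2}\,\varphi^{1\bar1}-\varphi^{2\bar2}\Big),
$$
so $\kappa$ has type $(1,1)$ and $\Lambda\kappa=0$. Thus $\kappa=i[K]$ for a
non-zero traceless Hermitian matrix $K$. By \eqref{wedge} we have
$\kappa\wedge\kappa=-|K|^2\nu$ and $\kappa\wedge[I]=0$. The latter implies
$\kappa\wedge F_r^2=0$ for all $r$.

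Let $L$ be the pull-back of a Hermitian line bundle on $B$ with a unitary
connection of curvature $-2\pi i\kappa$. This curvature has type $(1,1)$, so
$L$ is holomorphic. The induced connection $A$ on $L\oplus L^{-1}$ is non-flat
and satisfies \eqref{system} with every $F_r$. Moreover
$$
\tr\Omega^A\wedge\Omega^A=8\pi^2\kappa\wedge\kappa=-c\,\nu,
$$
where $c=8\pi^2|K|^2>0$ does not depend on $r$. By
Proposition~\ref{solution}, equation \eqref{anomaly} becomes
$$
\frac{4a}{\alpha'}=b\,r^2-\frac{c}{r^2}.
$$
The right-hand side takes every real value as $r$ ranges over $(0,\infty)$, so
there is a solution for every $\alpha'\neq0$. The last assertion of the
theorem now follows from Theorems~\ref{not-open}(ii) and~\ref{not-closed}(ii).
\end{proof}

\end{document}
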